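\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\pD}{{\partial\mathbb D}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Localization for Quasi-Periodic CMV Matrices]{An Elementary Proof of Anderson Localization for Quasi-Periodic CMV Matrices}
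\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Wang and Damanik that CMV matrices with analytic quasi-periodic Verblunsky coefficients are Anderson localized, for any fixed phase and almost every frequency, where the Lyapunov exponent is positive. An elementary estimate for Poisson averages, one determinant and a $2\times2$ matrix inequality replace the large deviation theorem, semi-algebraic sets and Green's functions. The proof needs no uniform lower bound on the Lyapunov exponent, and it gives decay at the Lyapunov rate.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A lattice operator is said to exhibit Anderson localization if its spectrum is pure point and its eigenfunctions decay exponentially. For one-dimensional Schr\"odinger operators with analytic quasi-periodic potentials, this is the typical behavior wherever the Lyapunov exponent is positive. Jitomirskaya \cite{J99} proved it for the almost Mathieu operator. Bourgain and Goldstein \cite{BG00} proved it for general analytic potentials, at a fixed phase and for almost every frequency.

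CMV matrices play the role of Jacobi matrices in the theory of orthogonal polynomials on the unit circle. The corresponding localization problem was raised by Simon \cite[pp.~706--707]{Simon} and solved by Wang and Damanik \cite{WD19}, who adapted the scheme of \cite{BG00}. Their proof combines a large deviation theorem based on \cite{YZ14}, a uniform upper bound and an averaging lemma for transfer matrices, Kr\"uger's formulas for Green's functions \cite{K13}, complexity bounds for semi-algebraic sets, and a paving argument.

Later work on analytic CMV models \cite{CW21,ZP25} also follows the scheme of \cite{BG00}, as do the accounts \cite{B05,S21} of the Schr\"odinger case. Recently Ge and Jitomirskaya \cite{GJ26} proved localization for Schr\"odinger operators at every Diophantine frequency by a different and much longer argument. It excludes a frequency-dependent set of phases, so it does not address a prescribed phase.

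In this paper we prove the theorem of \cite{WD19} from scratch. Apart from the spectral theorem, we need only Fourier series, Cauchy's estimates, the factorization of polynomials and the Borel--Cantelli lemma.

\subsection{CMV matrices}

Let $\T=\R/\Z$, let $\D$ be the open unit disk, and let $\alpha:\T\to\D$ be real-analytic. Put $\rho=(1-|\alpha|^2)^{1/2}$. A phase $x_0\in\T$ is fixed throughout. For a frequency $\omega\in\T$, set $\alpha_j=\alpha(x_0+j\omega)$ and $\rho_j=\rho(x_0+j\omega)$, and let the unitary matrix
\[
\Theta_j=\begin{bmatrix}\bar\alpha_j&\rho_j\\ \rho_j&-\alpha_j\end{bmatrix}
\]
act on $\ell^2(\{j,j+1\})$.

Given a finite or infinite interval $\Lambda\subset\Z$, let $\CL_\Lambda$ be the direct sum of the $\Theta_j$ with $j$ even and $\{j,j+1\}\subset\Lambda$, completed by the $1\times1$ block $1$ at any endpoint of $\Lambda$ left uncovered. Define $\CM_\Lambda$ in the same way with $j$ odd. Then
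\[
\CE_\Lambda(\omega)=\CL_\Lambda\CM_\Lambda
\]
is a five-diagonal unitary operator on $\ell^2(\Lambda)$. The choice $\Lambda=\Z$ gives the \emph{extended CMV matrix} $\CE_\omega(x_0)$, and $\Lambda=\{0,1,2,\dots\}$ gives the \emph{half-line CMV matrix} $\CC_\omega(x_0)$.

\subsection{Szeg\H o cocycle and Lyapunov exponent}

Define
\[
S(x,z)=\frac1{\rho(x)}\begin{bmatrix}z&-\bar\alpha(x)\\-\alpha(x)z&1\end{bmatrix},
\qquad
M_n(\omega,x,z)=S(x+(n-1)\omega,z)\cdots S(x,z).
\]
Note that $\det S=z$. For $z\in\pD$, subadditivity gives the existence of the \emph{Lyapunov exponent}
\[
L(\omega,z)=\lim_{n\to\infty}\frac1n\int_\T\log\|M_n(\omega,x,z)\|\,dx .
\]

Since $\max|\alpha|<1$, there is $h_0\in(0,1]$ such that the four functions $\alpha,\bar\alpha,\rho,1/\rho$ have $1$-periodic holomorphic extensions to a neighborhood of the strip $|\Im x|\le h_0$. We use these extensions whenever $x$ or $\omega$ is complex.

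We write $e(x)=e^{2\pi ix}$, $\|x\|_\T=\dist(x,\Z)$, and $\Var\phi=\int_\T|\phi'|$ for $\phi\in C^1(\T)$. The letter $C$ denotes constants that depend at most on $\alpha$.

\subsection{Main Theorem}

\begin{theorem}\label{t.main}
Let $\alpha:\T\to\D$ be analytic and fix $x_0\in\T$. For almost every $\omega\in\T$, the spectrum of $\CE_\omega(x_0)$ is pure point on $\{z\in\pD:L(\omega,z)>0\}$, and every eigenfunction $\xi$ with eigenvalue $z$ in this set satisfies
\begin{equation}\label{e.decay}
\limsup_{|k|\to\infty}\frac{\log|\xi_k|}{|k|}\le-L(\omega,z).
\end{equation}
\end{theorem}

\begin{theorem}\label{t.half}
The same statement holds for $\CC_\omega(x_0)$.
\end{theorem}

These contain \cite[Theorems~1.1 and~1.2]{WD19}. There one assumes $L>\delta_0>0$ on a product $\mathcal I\times\mathcal K\subset\T\times\pD$ of compact intervals and obtains localization on $\mathcal K$ for almost every $\omega\in\mathcal I$.

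The idea of the proof is as follows. One entry $f_n$ of $M_n$ is comparable to $\|M_n\|$. Let $w_n$ be a Poisson average of $\log|f_n|$ in the phase, minus $\log|f_n|$ itself, plus a tiny constant. Then $w_n$ is nonnegative, its mean in the phase is that constant, and for almost every $\omega$,
\[
\log\|M_n\|=nL-w_n+o(n)\quad\text{uniformly in the phase.}
\]
We must therefore bound $w_n$ at the phases $x_0+l\omega$ when $z$ is an eigenvalue of a finite CMV matrix. These eigenvalues move with $\omega$, and this is the reason semi-algebraic sets enter \cite{BG00,WD19}. However, $w_n$ is obtained from $\log|f_n|$ by an affine operation that does not involve $z$. Its sum over all the eigenvalues is thus expressed through a single determinant, which is holomorphic in $\omega$ and has modulus at least $1$ for real $\omega$. The logarithm of that modulus has polynomially bounded variation, and this suffices.

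\begin{remark}
Several ideas are taken from earlier work. The plan of approximating a generalized eigenvalue by a finite-volume one and then removing frequencies is that of Bourgain and Goldstein. So are the regularization of the logarithm and the averaging over shifts behind Proposition~\ref{p.norm} \cite[Lemmas~1.1 and~2.1]{BG00}, and the separation argument in Lemma~\ref{l.steep} \cite[Lemma~6.1]{BG00}. Inequality \eqref{e.sieve} is Gallagher's \cite{G67}. Our determinant is a resultant, and resultants were used to eliminate resonances in \cite{GS11,GSV16}, there together with Cartan's estimate. The recursion \eqref{e.rec} is a form of the one in \cite{GZ06}. A $2\times2$ identity also replaces Green's functions in \cite[Lemma~3.1]{GJ26}. What we believe to be new is the use of $w_n$ and of the variation of its sum over the eigenvalues.
\end{remark}

\section{A Smoothing Estimate}

In this section we prove the one fact about analytic functions that we need. It will be applied once in the phase and once in the frequency. Let $P_r(x)=\sum_{k\in\Z}r^{|k|}e(kx)$ be the Poisson kernel, which is positive and has integral $1$.

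\begin{lemma}\label{l.smooth}
Let $0<h\le1$ and $B\ge1/h$. Suppose that $f$ is $1$-periodic and holomorphic near the strip $|\Im x|\le h$, that $|f|\le e^B$ on this strip, and that $|f|\ge1$ on $\R$. Then, with an absolute constant $C$, the function $u=\log|f|$ on $\T$ satisfies
\begin{enumerate}
\item[(a)] $\Var u\le CB^2/h$;
\item[(b)] $|\hat u(k)|\le CB/(h|k|)$ for $k\ne0$;
\item[(c)] $u\le P_r*u+C(1-r)B/h+e^{-B}$ for $1/2\le r<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g(x)=f(x)\overline{f(\bar x)}$ is holomorphic and bounded by $e^{2B}$ on the strip, and $g=e^{2u}\ge1$ on $\R$. Hence $|\hat g(k)|\le e^{2B-2\pi h|k|}$, and $|g'|\le e^{2B}/h\le e^{3B}$ on $\R$. Let $p$ be the Fourier partial sum of $g$ of order $D=\lceil C_1B/h\rceil$. If the absolute constant $C_1$ is large enough, then on $\R$,
\[
|g-p|+|g'-p'|\le Ch^{-2}e^{2B-\pi hD}\le e^{-5B}.
\]
So $p$ is a real trigonometric polynomial with $1/2\le p\le2e^{2B}$, and
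\[
2u=\log p+\psi,\qquad|\psi|\le e^{-B},\qquad
|\psi'|=\frac{|g'(p-g)+g(g'-p')|}{gp}\le1 .
\]
Unless $p$ is constant, $\T$ splits into at most $2D$ arcs on which $p$ is monotone. On each of them $\log p$ varies by at most $4B$. This proves (a).

Next, factor $e(Dx)p(x)$ as a polynomial in $e(x)$. It has no zero on $\pD$, and $|e(x)-\zeta|=|1-\bar\zeta e(x)|=|\zeta|\,|1-\zeta^{-1}e(x)|$. Therefore
\[
\log p(x)=\mathrm{const}+\sum_{j=1}^m\log|1-\zeta_je(x)|,\qquad m\le2D,\quad|\zeta_j|<1 .
\]
The expansion $\log|1-\zeta e(x)|=-\Re\sum_{k\ge1}\zeta^ke(kx)/k$ and the bound on $\psi'$ give (b). The expansion also shows that convolution with $P_r$ replaces each $\zeta_j$ by $r\zeta_j$. For $|w|<1$ we have
\[
|1-rw|^2-r|1-w|^2=(1-r)(1-r|w|^2)\ge0,
\]
so $\log|1-w|\le\log|1-rw|+(1-r)$ when $r\ge1/2$. Summing over $j$ and using $|\psi-P_r*\psi|\le2e^{-B}$, we obtain (c).
\end{proof}

\section{Estimating Transfer Matrices and Solutions}

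In this section we define $w_n$, and we show that a solution of the eigenvalue equation is small in the middle of any block on which $w_n$ is bounded. From now on, \emph{$n$ ranges over large powers of $2$}.

\subsection{Norm Estimates of Transfer Matrices}

Let $f_n(\omega,x,z)$ be the lower right entry of $M_n(\omega,x,z)$. It is a polynomial in $z$, and
\begin{equation}\label{e.fupper}
|f_n(\omega,x,z)|\le C^n(1+|z|)^n\quad\text{if }|\Im(x+j\omega)|\le h_0\text{ for }0\le j<n .
\end{equation}
Let $\omega,x$ be real and $z\in\pD$. Then $S$, and hence $M_n$, preserves the form $|v_1|^2-|v_2|^2$. The diagonal entries of $M_n$ thus have modulus $|f_n|$, and the other two have modulus $(|f_n|^2-1)^{1/2}$. Consequently,
\begin{equation}\label{e.entry}
1\le|f_n|\le\|M_n\|\le2|f_n| .
\end{equation}
For such $(\omega,x,z)$, put $r=1-n^{-100}$ and
\[
u_n=\log|f_n|,\qquad U_n=P_r*u_n,\qquad w_n=U_n-u_n+n^{-98},
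\]
where the convolution is in $x$. Lemma~\ref{l.smooth} applies to $f_n(\omega,\cdot,z)$ with $h=h_0$ and $B=Cn$. By parts (c) and (a), once $n$ exceeds a constant depending only on $\alpha$,
\begin{equation}\label{e.w}
w_n\ge0,\qquad\int_\T w_n\,dx=n^{-98},\qquad\Var_xw_n\le Cn^2
\end{equation}
for all $\omega\in\T$ and $z\in\pD$. By \eqref{e.fupper}, Cauchy's estimate and $|f_n|\ge1$, we also have
\begin{equation}\label{e.lip}
|w_n(\omega,x,z)-w_n(\omega,x,\zeta)|\le C^n|z-\zeta|,\qquad z,\zeta\in\pD .
\end{equation}

\begin{prop}\label{p.norm}
For almost every $\omega$, the following holds for every $z\in\pD$. As $n\to\infty$, uniformly in $x\in\T$,
\begin{equation}\label{e.norm}
\log\|M_n(\omega,x,z)\|=nL(\omega,z)-w_n(\omega,x,z)+o(n).
\end{equation}
\end{prop}

\begin{proof}
We suppress $\omega$ and $z$. By \eqref{e.entry}, $\log\|M_n\|=U_n-w_n+O(1)$ and $\hat u_n(0)=nL+o(n)$. It therefore suffices to show that $U_n-\hat u_n(0)=o(n)$ uniformly.

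The identity $M_n(x+\omega)=S(x+n\omega)M_n(x)S(x)^{-1}$ gives $|u_n(x+\omega)-u_n(x)|\le C$, and $U_n$ inherits this bound. With $q=\lceil\sqrt n\,\rceil$, it follows that $U_n(x)$ is within $Cq$ of $q^{-1}\sum_{j=0}^{q-1}U_n(x+j\omega)$. Expanding this average in a Fourier series and using Lemma~\ref{l.smooth}(b), we find
\[
|U_n(x)-\hat u_n(0)|\le Cq+CnT_n(\omega),\qquad
T_n(\omega)=\sum_{k\ge1}\frac{r^k}{k}\Big|\frac1q\sum_{j=0}^{q-1}e(jk\omega)\Big| .
\]
The inner average has norm $q^{-1/2}$ in $L^2(d\omega)$. Hence
\[
\int_\T T_n(\omega)\,d\omega\le q^{-1/2}\log\frac1{1-r}\le100\,n^{-1/4}\log n .
\]
This is summable over the powers of $2$, so $T_n(\omega)\to0$ for almost every $\omega$. The exceptional set does not depend on $x$ or $z$.
\end{proof}

\subsection{Estimates for Solutions}\label{ss.sol}

From here on, $\Lambda$ is either $\Z$ or $\{0,1,2,\dots\}$. Let $z\in\pD$, and let the sequence $\xi=(\xi_j)_{j\in\Lambda}$ solve $\CE_\Lambda(\omega)\xi=z\xi$. Put $\eta=\CM_\Lambda\xi$, so that $\CL_\Lambda\eta=z\xi$, and define
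\[
v_j=\begin{bmatrix}\xi_j\\ \eta_j\end{bmatrix}\ (j\text{ even}),\qquad
v_j=\begin{bmatrix}z^{-1}\eta_j\\ \xi_j\end{bmatrix}\ (j\text{ odd}),\qquad
s_j=|v_j|=(|\xi_j|^2+|\eta_j|^2)^{1/2}.
\]
Solving for $a'$ and $b'$ shows that
\[
\Theta_j\begin{bmatrix}a\\a'\end{bmatrix}=\begin{bmatrix}b\\b'\end{bmatrix}
\quad\Longleftrightarrow\quad
\begin{bmatrix}a'\\b'\end{bmatrix}=S(x_0+j\omega,z)\begin{bmatrix}z^{-1}b\\a\end{bmatrix}.
\]
Applied to the blocks of $\CL_\Lambda\eta=z\xi$ and $\CM_\Lambda\xi=\eta$, this gives
\begin{equation}\label{e.rec}
S(x_0+j\omega,z)v_j=\begin{cases}zv_{j+1},&j\text{ even},\\ v_{j+1},&j\text{ odd}.\end{cases}
\end{equation}

\begin{lemma}\label{l.block}
Suppose that $\omega$ satisfies Proposition~\ref{p.norm} and that $0<\gamma<L(\omega,z)$. Then for all large $n$ and all $l\in\Lambda$,
\[
w_n(\omega,x_0+l\omega,z)\le2\quad\Longrightarrow\quad s_{l+n/2}\le e^{-\gamma n/2}\max(s_l,s_{l+n}).
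\]
\end{lemma}

\begin{proof}
For $2\times2$ matrices $A_1,A_2$ with $|\det A_1|=1$ and any $v\in\mathbb C^2$, we have
\begin{equation}\label{e.two}
\|A_2A_1\|\,|v|\le\|A_1\|\,|A_2v|+\|A_2\|\,|A_1^{-1}v| .
\end{equation}
Indeed, after scaling and a unitary change of basis we may take $v=e_1$. Then $A_2A_1=(A_2e_1)(e_1^*A_1)+(A_2e_2)(e_2^*A_1)$, and $|e_2^*A_1|=|A_1^{-1}e_1|$ by the formula for the inverse of a $2\times2$ matrix.

Now take $A_1=M_{n/2}(\omega,x_0+l\omega,z)$, $A_2=M_{n/2}(\omega,x_0+(l+n/2)\omega,z)$ and $v=v_{l+n/2}$. By \eqref{e.rec}, $|A_2v|=s_{l+n}$ and $|A_1^{-1}v|=s_l$. By \eqref{e.norm} and the hypothesis, $\|A_2A_1\|\ge e^{nL-o(n)}$. By \eqref{e.norm} at scale $n/2$ and $w_{n/2}\ge0$, both $\|A_1\|$ and $\|A_2\|$ are at most $e^{nL/2+o(n)}$. The errors are uniform in $l$, so the claim follows from \eqref{e.two}.
\end{proof}

\section{Elimination of Double Resonances}

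In this section we bound $w_n$ along the orbit $x_0+l\omega$. We do so first for every $z$ and most $l$, and then for the eigenvalues of a finite CMV matrix and all $l$ in a long range. Put
\[
N=n^{21},\qquad Q=n^{23},\qquad G_n=\{\omega\in\T:\|k\omega\|_\T\ge Q^{-2}\text{ for }1\le k\le2Q\}.
\]
Clearly $\mes(\T\setminus G_n)\le4/Q$.

\subsection{Sums over Separated Sets}

Let $0\le\phi\in C^1(\T)$, and suppose that the points of $X\subset\T$ are at mutual distance at least $\delta\in(0,1)$. Then
\begin{equation}\label{e.sieve}
\sum_{t\in X}\phi(t)\le\frac1\delta\int_\T\phi+\Var\phi .
\end{equation}
This holds because the arcs $I=[t,t+\delta)$ are disjoint and $\phi(t)\le\delta^{-1}\int_I\phi+\int_I|\phi'|$.

\begin{lemma}\label{l.sparse}
If $\omega\in G_n$ and $z\in\pD$, then $w_n(\omega,x_0+l\omega,z)>1$ for at most $Cn^2$ integers $l$ with $|l|\le Q$.
\end{lemma}

\begin{proof}
The points $x_0+l\omega$ with $|l|\le Q$ are $Q^{-2}$-separated. By \eqref{e.sieve} and \eqref{e.w}, the sum of $w_n$ over them is at most $Q^2n^{-98}+Cn^2$.
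\end{proof}

\begin{lemma}\label{l.steep}
If $0\le W\in C^1(\T^2)$, then
\[
\int_{G_n}\sum_{N\le|l|\le Q}W(\omega,x_0+l\omega)\,d\omega\le\frac1N\Big(Q^3\int_{\T^2}W+\sup_x\Var_\omega W(\cdot,x)\Big).
\]
\end{lemma}

\begin{proof}
For $\theta\in\T$, let $X_\theta$ be the set of pairs $(l,\omega)$ with $N\le|l|\le Q$, $\omega\in G_n$ and $l\omega=\theta$ in $\T$. Substituting $\theta=l\omega$ in each term turns the left-hand side into
\[
\int_\T\sum_{(l,\omega)\in X_\theta}\frac1{|l|}\,W(\omega,x_0+\theta)\,d\theta .
\]
Consider two distinct pairs $(l,\omega),(l',\omega')\in X_\theta$. If $l=l'$, then $\|\omega-\omega'\|_\T\ge1/Q$. If $l\ne l'$, then
\[
Q^{-2}\le\|(l-l')\omega\|_\T=\|l'(\omega'-\omega)\|_\T\le Q\|\omega-\omega'\|_\T .
\]
In both cases $\|\omega-\omega'\|_\T\ge Q^{-3}$. Bound $1/|l|$ by $1/N$, apply \eqref{e.sieve} to $W(\cdot,x_0+\theta)$, and integrate in $\theta$.
\end{proof}

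\subsection{A Determinant in the Frequency}

Let $\Lambda_n=\Lambda\cap[-2n^6,2n^6]$, and let $d\le5n^6$ be its cardinality.

\begin{prop}\label{p.res}
For almost every $\omega$ and all large $n$, we have $\omega\in G_n$ and
\begin{equation}\label{e.res}
w_n(\omega,x_0+l\omega,\zeta)\le1\quad\text{whenever }\zeta\in\sigma(\CE_{\Lambda_n}(\omega))\text{ and }N\le|l|\le Q .
\end{equation}
\end{prop}

\begin{proof}
Let $\zeta_1(\omega),\dots,\zeta_d(\omega)$ be the eigenvalues of $\CE_{\Lambda_n}(\omega)$, in any order and with algebraic multiplicity. For $x\in\T$, substitute this matrix for $z$ in the polynomial $f_n$ and set
\[
F(\omega,x)=\det f_n\big(\omega,x,\CE_{\Lambda_n}(\omega)\big)=\prod_{i=1}^df_n(\omega,x,\zeta_i(\omega)).
\]
The first expression shows that $F(\cdot,x)$ is $1$-periodic and holomorphic near the strip $|\Im\omega|\le h:=h_0/(2n^6)$. On this strip $\CE_{\Lambda_n}(\omega)$ is a product of two block diagonal matrices with bounded blocks, so $|\zeta_i|\le C$. By \eqref{e.fupper}, $|F|\le C^{nd}\le e^{Cn^7}$ there. For real $\omega$ the matrix is unitary, so $|F|\ge1$ by \eqref{e.entry}. Lemma~\ref{l.smooth}(a) with $B=Cn^7$ now yields
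\begin{equation}\label{e.varF}
\Var_\omega\log|F(\cdot,x)|\le Cn^{20}\quad\text{for every }x\in\T .
\end{equation}

On $\T^2$, define
\[
W(\omega,x)=\sum_{i=1}^dw_n(\omega,x,\zeta_i(\omega)).
\]
By \eqref{e.w}, all terms are nonnegative and $\int_{\T^2}W=dn^{-98}$. Since the eigenvalues do not depend on $x$,
\[
W(\omega,x)=\int_\T P_r(y)\log|F(\omega,x-y)|\,dy-\log|F(\omega,x)|+dn^{-98}.
\]
Hence $W$ is smooth, and \eqref{e.varF} gives $\Var_\omega W(\cdot,x)\le Cn^{20}$ for every $x$. By Lemma~\ref{l.steep},
\[
\int_{G_n}\sum_{N\le|l|\le Q}W(\omega,x_0+l\omega)\,d\omega\le n^{-21}\big(n^{69}\cdot5n^{6}\cdot n^{-98}+Cn^{20}\big)\le\frac Cn .
\]
The integrand exceeds $1$ whenever \eqref{e.res} fails. So the frequencies that lie outside $G_n$ or violate \eqref{e.res} have measure at most $4/Q+C/n$. This is summable over the powers of $2$, and the Borel--Cantelli lemma completes the proof.
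\end{proof}

\section{Proof of Theorems~\ref{t.main} and~\ref{t.half}}

Fix a frequency $\omega$ satisfying Propositions~\ref{p.norm} and~\ref{p.res}. Let $z\in\pD$ with $L(\omega,z)>0$, and let $\xi\ne0$ be a polynomially bounded solution of $\CE_\Lambda(\omega)\xi=z\xi$. We will prove \eqref{e.decay}. Take $\eta$ and $s_j$ as in Section~\ref{ss.sol}; they are polynomially bounded as well. Fix $0<\gamma<L(\omega,z)$.

We first claim that for all large $n$,
\begin{equation}\label{e.close}
\dist\big(z,\sigma(\CE_{\Lambda_n}(\omega))\big)\le e^{-\gamma n^2/4}.
\end{equation}
Consider $\Lambda=\Z$, and put $m=n^2$. By Lemma~\ref{l.sparse} at scale $m$, each of the intervals $[-m^3,-m]$ and $[m,m^3]$ contains an integer $l$ with $w_m(\omega,x_0+l\omega,z)\le1$. Lemma~\ref{l.block} at scale $m$ and the polynomial bound then give sites $a,b$ with
\[
-2n^6<a\le-m/2,\qquad m\le b<2n^6,\qquad s_a+s_b\le e^{-\gamma m/3}.
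\]
Let $\chi$ be the indicator function of $[a,b]$, and write
\[
(\CE_{\Lambda_n}-z)\chi\xi=\CL_{\Lambda_n}\big(\CM_{\Lambda_n}\chi\xi-\chi\eta\big)+\big(\CL_{\Lambda_n}\chi\eta-z\chi\xi\big).
\]
Since $\CM_\Lambda\xi=\eta$ and $\CL_\Lambda\eta=z\xi$, each bracket vanishes on those blocks of its matrix that are contained in $[a,b]$ or disjoint from it. Only the blocks $\{a-1,a\}$ and $\{b,b+1\}$ remain. They contribute at most $|\xi_a|+|\eta_a|$ and $|\xi_b|+|\eta_b|$ to the norm, and so
\[
\|(\CE_{\Lambda_n}-z)\chi\xi\|\le2e^{-\gamma m/3}.
\]
On the half-line we take $a=0$ and obtain the same bound, because no block is cut at the left end. As $\xi\ne0$, the norm $\|\chi\xi\|$ stays bounded away from $0$ for large $n$. Since $\CE_{\Lambda_n}$ is unitary, \eqref{e.close} follows.

For large $n$ we have $C^ne^{-\gamma n^2/4}\le1$. Thus \eqref{e.close}, \eqref{e.res} and \eqref{e.lip} imply $w_n(\omega,x_0+l\omega,z)\le2$ for all $N\le|l|\le Q$. By Lemma~\ref{l.block},
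\begin{equation}\label{e.step}
s_j\le e^{-\gamma n/2}\max(s_{j-n/2},s_{j+n/2})\quad\text{for all }j\in\Lambda\text{ with }N+n\le|j|\le Q-n .
\end{equation}

Given $k\in\Lambda$ with $|k|$ large, choose the power $n$ of $2$ with $n^{22}\le|k|<(2n)^{22}$, and put $K=|k|-N-n$. Then $2|k|\le Q-n$, so \eqref{e.step} holds whenever $|j-k|\le K$. Starting at $k$, we can therefore apply it $\lfloor2K/n\rfloor+1$ times in succession. This gives
\[
|\xi_k|\le s_k\le e^{-\gamma K}\max_{j\in\Lambda,\ |j|\le2|k|}s_j .
\]
The maximum is polynomially bounded in $|k|$, and $K/|k|\to1$. As $\gamma<L(\omega,z)$ was arbitrary, \eqref{e.decay} is proved.

In particular, \eqref{e.decay} holds for every eigenfunction whose eigenvalue lies in the Borel set $\{z:L(\omega,z)>0\}$. Moreover, any point of this set that admits a nonzero polynomially bounded solution is an eigenvalue, so there are only countably many such points. By Lemma~\ref{l.schnol} below, the rest of the set has spectral measure zero. Hence the spectrum is pure point on $\{z:L(\omega,z)>0\}$. \qed

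\section{Appendix}

For completeness we include the standard proof of Schnol's theorem in the form used above; see also \cite[Theorem~3.4]{DFLY16}.

\begin{lemma}\label{l.schnol}
Let $\CE$ be a five-diagonal unitary operator on $\ell^2(\Lambda)$ with spectral resolution $\Pi$. For $\Pi$-almost every $z$, the equation $\CE\xi=z\xi$ has a nonzero polynomially bounded solution.
\end{lemma}

\begin{proof}
Put $\mu_{jk}=\langle\delta_j,\Pi(\cdot)\delta_k\rangle$ and $\mu=\sum_k(1+|k|)^{-2}\mu_{kk}$. The finite measure $\mu$ has the same null sets as $\Pi$. For $\mu$-almost every $z$, the densities $\Xi_{jk}(z)=(d\mu_{jk}/d\mu)(z)$ form a positive semidefinite matrix with $\sum_k(1+|k|)^{-2}\Xi_{kk}(z)=1$. Hence $\Xi(z)\ne0$ and $|\Xi_{jk}(z)|\le(1+|j|)(1+|k|)$. The identity $\CE\,d\Pi=z\,d\Pi$ gives $\sum_i\CE_{ji}\Xi_{ik}(z)=z\,\Xi_{jk}(z)$ for $\mu$-almost every $z$, where the sum is finite. Any nonzero column of $\Xi(z)$ is a solution of the required kind.
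\end{proof}

\end{document}
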